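\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Prescribed number of nodal domains]{Unbounded sequences of solutions with a prescribed number of nodal domains for the planar Lane-Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification:} 35B05, 35B45, 35J91.}
\thanks{\textit{Keywords}: Lane-Emden equation, sign-changing solutions, nodal domains, a priori bounds, generic domains.}

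\begin{abstract}
We consider the equation $-\Delta u=|u|^{p-1}u$ in a bounded planar domain with Dirichlet boundary conditions. We prove that the number of nodal domains does not control the size of a solution, even when the exponent is fixed. For every $p>1$ there are smooth domains, arbitrarily $C^1$-close to the disc, in which for every $m\ge2$ the solutions with exactly $m$ nodal domains form an unbounded set. The same is true for a generic $C^1$ domain near any convex domain, and for a generic multiply connected $C^1$ domain. Thus the a priori bound for positive solutions fails as soon as two nodal domains are allowed, and in these domains every number of nodal domains greater than one is attained by infinitely many solutions.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Lane-Emden problem
\begin{equation}\label{P}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
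\end{equation}
where $\Omega\subset\R^2$ is a bounded domain and $p>1$. The \emph{nodal domains} of a solution $u$ are the connected components of $\{u\ne0\}$, and we denote their number by $n(u)$.

In this work we construct unbounded sequences of solutions of \eqref{P} along which $n(u)$ is equal to any given integer $m\ge 2$. The exponent $p>1$ is arbitrary and fixed, and no symmetry of the domain is required.

\medskip
For $n(u)=1$ the solution set is very rigid. Kamburov and Sirakov \cite{KS} proved that, in a $C^2$ domain, all \emph{positive} solutions satisfy
\begin{equation}\label{KS}
\|u\|_{L^\infty}\le C(\Omega,p_0)\qquad\text{for }p\ge p_0>1,
\end{equation}
and in convex domains the positive solution has recently been shown to be unique \cite{BCDT,CLPZZ}.

Concerning \emph{sign-changing} solutions, Ianni and Salda\~na \cite{IS}, extending \cite{GGP}, determined the behavior as $p\to+\infty$ of the radial solution with $m$ nodal domains in the disc. Its maximum converges to a constant comparable to $\sqrt m$, so \eqref{KS} cannot hold uniformly for all nodal solutions. In their examples the growth is caused by the number of nodal domains, and for each fixed $m$ the solutions remain bounded. Nodal solutions also remain bounded as $p\to+\infty$ when $p\int_\Omega|\nabla u|^2\le C$, see \cite{DIP}. This leads to the following question.

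\begin{itemize}
\item[(Q1)] \emph{Does a bound on $n(u)$ imply a bound on $\|u\|_{L^\infty}$, at least for fixed $p$?}
\end{itemize}
The answer is positive in dimension one and for radial solutions. It is also positive if $n(u)$ is replaced by the Morse index, by a theorem of Bahri and Lions \cite{BL}. Since $n(u)$ is at most the Morse index \cite{BF}, (Q1) asks whether this inequality has a weak converse.

A second basic question concerns existence.
\begin{itemize}
\item[(Q2)] \emph{In a domain without symmetry, is there a solution with exactly $m$ nodal domains for every $m$?}
\end{itemize}
Problem \eqref{P} has infinitely many solutions \cite{AR}, and one of them has exactly two nodal domains \cite{CCN}. For the higher minimax solutions, variational methods give upper bounds for $n(u)$ \cite{BW}. Solutions with a given number of nodal domains exist in domains close to an annulus, for $p$ outside an exceptional sequence \cite{AGG}. For large $p$ there are solutions with peaks of different signs \cite{EMP,BPW} and, in symmetric domains, with towers or clusters of bubbles \cite{PR,BIP}. In these constructions the configuration is chosen first, and then $p$ is taken large depending on it.

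\medskip
We answer (Q1) in the negative for every $p>1$ and every value $n(u)=m\ge2$ (Theorem \ref{thm:smooth}). We answer (Q2) in the positive, with infinitely many solutions for each $m\geq 2$, for generic domains in an open class which contains all convex and all multiply connected domains (Theorem \ref{thm:generic}). To our knowledge, no unbounded sequence of solutions of \eqref{P} with boundedly many nodal domains was known in a smooth planar domain.

These results are a nonlinear counterpart of the examples of Stern and Lewy, who found eigenfunctions of arbitrarily high frequency with two nodal domains on the square and on the sphere (see \cite{Lewy,BH1,BH2}). We borrow their idea of opening a regular nodal pattern by a small perturbation. They take the perturbation from a multiple eigenspace. Here superposition is not available, and the perturbation is produced by the boundary.

\section{Main results and ideas}

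Solutions of \eqref{P} are understood in $H^1_0(\Omega)\cap C(\overline\Omega)\cap C^2(\Omega)$, and smooth means $C^\infty$. We denote by $\mathcal D$ the set of bounded planar domains of class $C^1$, with the $C^1$ topology: near a smooth domain $\Omega_0$, the elements of $\mathcal D$ are parametrized by normal graphs of small functions in $C^1(\partial\Omega_0)$. In particular $\mathcal D$ is a Baire space.

\begin{definition}
An \emph{orthogonal chord} of $\Omega\in\mathcal D$ is an open segment contained in $\Omega$ which meets $\partial\Omega$ orthogonally at both ends. We denote by $\mathcal U$ the interior in $\mathcal D$ of the set of domains having an orthogonal chord.
\end{definition}

\begin{lemma}\label{lem:U}
Every convex domain and every multiply connected domain of class $C^1$ belongs to $\mathcal U$.
\end{lemma}

Our first result shows that the number of nodal domains gives no a priori bound.

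\begin{theorem}[No a priori bound]\label{thm:smooth}
Let $\Omega_0$ be a smooth bounded domain with an orthogonal chord, for instance the disc, and let $P\subset(1,+\infty)$ be finite or countable. There is a smooth bounded domain $\Omega$, arbitrarily $C^1$-close to $\Omega_0$ and equal to $\Omega_0$ outside arbitrarily small neighborhoods of the ends of the chord, with the following property. For every $p\in P$ and every $m\ge2$, problem \eqref{P} has a sequence of solutions $(u_j)_j$ such that
\begin{equation}\label{main}
n(u_j)=m\quad\text{for all }j,\qquad \|u_j\|_{L^\infty}\to+\infty .
\end{equation}
If $\partial\Omega_0$ is straight near both ends of the chord, then $\Omega$ can be taken arbitrarily $C^\infty$-close to $\Omega_0$.
\end{theorem}

One may take, for example, all rational exponents. By \cite{BL}, the Morse indices of the $u_j$ tend to infinity, so no divergent function of the Morse index bounds $n(u)$ from below. The next result shows that this behavior is typical.

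\begin{theorem}[Generic domains]\label{thm:generic}
Let $P\subset(1,+\infty)$ be finite or countable. For every $\Omega$ in a dense $G_\delta$ subset of $\mathcal U$, every $p\in P$ and every $m\ge2$, problem \eqref{P} has a sequence of solutions satisfying \eqref{main}.
\end{theorem}

\begin{remark}\rm
Both theorems allow a perturbation of the domain. They do not decide (Q1) or (Q2) in a domain given in advance; in particular, (Q1) for the disc itself remains open. Moreover, some simply connected domains have no orthogonal chord \cite{Bos}, although one can always be created by attaching a thin finger inside an arbitrarily small disc.
\end{remark}

The two theorems follow from a single perturbation result. We write
\[
S:=(0,\pi)\times\R,\qquad R_c:=(0,\pi)\times(-c,c),\qquad \Sigma:=(0,\pi)\times\{0\}.
\]
A smooth bounded domain $\Omega$ has a \emph{flat channel} of height $h>0$ if $R_h\subset\Omega$ and the \emph{walls} $\{0,\pi\}\times[-h,h]$ lie in $\partial\Omega$. For small $\psi\in C_c^\infty(-h,h)$, we denote by $\Omega_\psi$ the domain obtained by replacing $R_h$ with $\{\psi(y)<x<\pi,\ |y|<h\}$.

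\begin{theorem}[One step]\label{thm:step}
Let $\Omega$ have a flat channel of height $h$, and let $p>1$, $m\ge2$, $M>0$. There are functions $\psi\in C_c^\infty(\{0<|y|<h\})$, arbitrarily small in $C^\infty$, such that in every domain of some $C^1$-neighborhood of $\Omega_\psi$ problem \eqref{P} has a solution with $n(u)=m$ and $\|u\|_{L^\infty}>M$.
\end{theorem}

We now explain the proof and the plan of the paper. In Section \ref{sec:chain} we construct an entire solution which consists of a periodic \emph{chain} of bumps of alternating sign and decays exponentially away from a line. After a dilation, exactly $k$ bumps fit along $\Sigma$, and the chain solves \eqref{P} up to an exponentially small error. (Chains of spikes on a segment appear, for a singularly perturbed Neumann problem, in \cite{AMW}.) The chain has $k$ nodal domains, which are long thin fingers. If we add a very small \emph{far field} which is negative above the chain and positive below it, then all the negative fingers merge above, all the positive ones merge below, and only two nodal domains are left. A far field with suitably placed zeros leaves exactly $m$.

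Section \ref{sec:linear} contains the linear theory. The linearized operator may be resonant for some $k$. As in \cite{MM}, we obtain polynomial bounds for its inverse along a sequence, here a sequence of primes. We also show that, for every $p>1$, the chain acts on slowly varying functions as one of four interface conditions on $\Sigma$. In Section \ref{sec:far} we produce the far field from data on one wall by an approximation argument of Runge type; see \cite{EP} for the use of such arguments to prescribe level sets. In Section \ref{sec:nonlinear} we realize these data by an exponentially small displacement of the wall, and we prove Theorem \ref{thm:step}. Lemma \ref{lem:U} and Theorems \ref{thm:smooth} and \ref{thm:generic} are proved in Section \ref{sec:proofs}.

Throughout, $f(t):=|t|^{p-1}t$ and $\gamma:=\frac2{p-1}$. The letters $C,c,N,\delta$ denote positive constants which do not depend on $k$ and may change from line to line.

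\section{The chain in the whole $\R^2$}\label{sec:chain}

\begin{lemma}\label{lem:W}
There are $a,\delta>0$ and a solution $W\in C^3(\R^2)$ of $-\Delta W=f(W)$ such that:
\begin{itemize}
\item[(i)] $W(-x,y)=W(x+\pi,y)=-W(x,y)$ and $W(x,-y)=W(x,y)$.
\item[(ii)] $W>0$ in $S$, $W_x>0$ for $0\le x<\frac\pi2$, and $W_y<0$ in $S\cap\{y>0\}$.
\item[(iii)] For $|y|\ge1$, the function $W-ae^{-|y|}\sin x$ and its derivatives up to order three are $O(e^{-(1+\delta)|y|})$.
\item[(iv)] With $V:=f'(W)$, the kernel of $-\Delta-V$ in $H^1_0(S)$ is spanned by $W_y$.
\end{itemize}
\end{lemma}

The existence part is classical \cite{Esteban}. The proof of (iv) adapts to the strip the nodal line arguments of \cite{Dancer,Lin,DGP}.

\begin{proof}
\emph{STEP 1. Existence, (i) and (ii).} We minimize $\int_S|\nabla v|^2$ in $H^1_0(S)$ under the constraint $\int_S|v|^{p+1}=1$. By Steiner symmetrization we may use nonnegative functions which are nonincreasing in $|y|$ and in $|x-\frac\pi2|$. They satisfy
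\[
2|y|\,v(x,y)^2\le\int_\R v(x,t)^2dt\le C\|\nabla v\|_{L^2}^2 ,
\]
so minimizing sequences are compact in $L^{p+1}(S)$. A multiple of the minimizer, extended by odd reflections, solves the equation in $\R^2$. It is of class $C^3$ because $f'$ is locally H\"older continuous. The strong maximum principle and Hopf's lemma give (ii), and also $W_{yy}(x,0)<0$ for $0<x<\pi$.

\emph{STEP 2. Proof of (iii).} Comparison with $e^{-\mu|y|}\cos(\mu'(x-\frac\pi2))$, where $\mu<\mu'<1$, gives $W=O(e^{-\mu|y|})$ for every $\mu<1$. The same holds for the elements of the kernel in (iv). Choose $\mu$ and $\delta\in(0,1)$ with $p\mu>1+\delta$. The Green's function of $S$ is
\[
\sum_{n\ge1}\frac1{\pi n}\sin(nx)\sin(nx')\,e^{-n|y-y'|}.
\]
Applying it to $W^p$ we obtain the estimate in (iii) in the norm of $L^2(0,\pi)$, with $a=\frac1\pi\int_SW^pe^y\sin x>0$. Schauder estimates and the homogeneity of $f$ give it in $C^3$.

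\emph{STEP 3. Proof of (iv).} Let $Q(v):=\int(|\nabla v|^2-Vv^2)$. If $z>0$ solves $-\Delta z=Vz$ in an open set $D$, then $Q(v)\ge\int_Dz^2|\nabla(v/z)|^2$ for $v\in H^1_0(D)$. We use this with $z=W_x$ in $S_1:=(0,\frac\pi2)\times\R$, and with $z=-W_y$ in $S_2:=(0,\pi)\times(0,\infty)$. Since $W_x>0$ on $\{x=0\}$, we obtain:
\begin{equation}\label{picone}
v\in H^1_0(S_1),\ Q(v)=0\ \Rightarrow\ v=0;\qquad v\in H^1_0(S_2),\ Q(v)=0\ \Rightarrow\ v\in\R W_y .
\end{equation}
It is therefore enough to exclude a kernel element $\varphi\neq0$ which is even with respect to both axes $\{x=\frac\pi2\}$ and $\{y=0\}$.

Every nodal domain $D$ of $\varphi$ meets both axes. Indeed $Q(\varphi1_D)=0$, so otherwise \eqref{picone} would make $\varphi$ a nonzero multiple of $W_y$ in $S_2$. This is impossible, because $\varphi_y=0\ne W_{yy}$ on $\Sigma$.

The function $xW_x+yW_y+\gamma W$ solves the linearized equation, vanishes on $\{x=0\}$, and equals $\pi W_x<0$ on $\{x=\pi\}$. By Green's formula, $\int_\R W_x(\pi,y)\varphi_x(\pi,y)\,dy=0$. By unique continuation $\varphi_x(\pi,\cdot)\not\equiv0$, so this function has opposite signs at two points $0<y'<y''$. The nodal domain adjacent to $(\pi,y')$ contains a path to $\{x=\frac\pi2\}$, and the one adjacent to $(\pi,y'')$ contains a path to $\{y=0\}$. By symmetry both paths can be taken in $[\frac\pi2,\pi]\times[0,\infty)$, where they must intersect. This is a contradiction, since $\varphi$ has opposite signs on them.
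\end{proof}

The potential $V$ is even in $x$ and in $y$, is $\pi$-periodic in $x$, and satisfies $0\le V\le Ce^{-(p-1)|y|}$. Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $k\in\mathbb N$ we set
\[
w(x,y):=k^\gamma W(kx,ky),\qquad V_k:=f'(w)=k^2V(kx,ky),\qquad \zeta:=\chi(ky)\,w_y\,1_S .
\]
Then $-\Delta w=f(w)$, and $w$ vanishes on $\partial S$. The function $\zeta$ will be used to remove the translation mode $w_y$.

\section{The linearized problem}\label{sec:linear}

\subsection{The problem in the strip}
Given $g\in L^2(S)$, we look for $\phi\in H^2(S)\cap H^1_0(S)$ and $\lambda\in\R$ such that
\begin{equation}\label{strip}
-\Delta\phi-V_k\phi=g+\lambda\zeta\quad\text{in }S,\qquad\int\phi\zeta=0 .
\end{equation}
For $1\le j\le k-1$, let $E_j\subset L^2(S)$ be the closed span of the functions $\sin(nx)g(y)$ with $n\equiv\pm j \pmod{2k}$. Let $E_0$ be the closed span of those with $n\equiv0\pmod k$. Then $L^2(S)$ is the orthogonal sum of these spaces, and they are invariant under $\Delta$ and $V_k$. On $E_0$, a dilation turns $-\Delta-V_k$ into $k^2$ times the operator of Lemma \ref{lem:W}(iv).

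For $j\ge1$ put $\xi=j/k$ and $\mathcal C:=(\R/\pi\Z)\times\R$. With complex scalars, the map
\begin{equation}\label{bloch}
\sum_{l\in\Z}\sin((j+2kl)x)\,g_l(ky)\longmapsto\sum_{l\in\Z}e^{2ilx}g_l(y)
\end{equation}
is a multiple of a unitary operator from $E_j$ onto $L^2(\mathcal C)$. It turns $V_k$ into $k^2V$. It turns the Dirichlet Green's operator $G_0$ of $S$ into $k^{-2}G(\xi)$, where $G(\xi)$ acts on $g_l$ as $((\xi+2l)^2-\partial_y^2)^{-1}$. We introduce the Birman-Schwinger operator
\[
B(\xi):=V^{1/2}G(\xi)V^{1/2},\qquad U(\xi):=(I-B(\xi))^{-1},
\]
and, for small $\xi$,
\begin{gather*}
\kappa_+:=V^{1/2}\cosh(\xi y),\qquad\kappa_-:=V^{1/2}\sinh(\xi y),\\
t_\pm(\xi):=\int_{\mathcal C}\kappa_\pm\,U(\xi)\kappa_\pm,\qquad r_\pm(\xi):=\pm1+\frac{t_\pm(\xi)}{\pi\xi}.
\end{gather*}
As we will see, $r_+$ and $r_-$ are the reflection coefficients of the chain for functions which are even and odd in $y$, respectively.

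\begin{lemma}\label{lem:mero}
The family $U(\xi)$ extends meromorphically to a complex neighborhood of $[0,1]$. The functions $r_\pm$ are holomorphic at $0$, and
\[
\rho_\pm:=r_\pm(0)\in\{1,-1\}.
\]
\end{lemma}

\begin{proof}
The part of $G(\xi)$ with $l\ne0$ is holomorphic for $|\re\xi|<2$, as a family of operators from $L^2$ to $H^2$. Since $V$ decays, its contribution to $B$ is compact. The mode $l=0$ contributes the integral kernel
\begin{equation}\label{kernel}
V^{1/2}(x,y)\,\frac{e^{-\xi|y-y'|}}{2\pi\xi}\,V^{1/2}(x',y').
\end{equation}
This is a meromorphic family of Hilbert-Schmidt operators for $\re\xi>-\delta_0$, where $\delta_0:=\min\{1,\frac{p-1}4\}$. Its only pole is at $0$, and it is simple and of rank one (this splitting is classical, see \cite{Simon}).

Following Thomas \cite{Thomas}, we take $\xi=1+it$ with $t>0$. Then $|\im(\xi+2l)^2|\ge2t$ for all $l$, so $\|B(\xi)\|\le\|V\|_{L^\infty}/(2t)<1$ for large $t$. We now use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS}: if $B$ is a meromorphic family of compact operators on a connected open set, with principal parts of finite rank, and $I-B$ is invertible at one point, then $(I-B)^{-1}$ is meromorphic. Hence $U$ is meromorphic for $-\delta_0<\re\xi<2$, and $r_\pm$ are meromorphic near $0$.

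Let $\mathcal R$ be the reflection $x\mapsto-x$ on $\mathcal C$. The parts with $l\ne0$ of $B(\xi)$ and of $\mathcal RB(-\xi)\mathcal R$ coincide. By \eqref{kernel} and the addition formula for $\cosh$,
\[
B(\xi)-\mathcal RB(-\xi)\mathcal R=\frac1{\pi\xi}\,(\kappa_+\otimes\kappa_+-\kappa_-\otimes\kappa_-).
\]
All these operators preserve parity in $y$, and $\mathcal R\kappa_\pm=\kappa_\pm$. The resolvent identity therefore gives
\[
t_\pm(\xi)-t_\pm(-\xi)=\pm\frac{t_\pm(\xi)\,t_\pm(-\xi)}{\pi\xi},\qquad\text{that is,}\qquad r_\pm(\xi)\,r_\pm(-\xi)=1.
\]
Thus $r_\pm$ has neither a zero nor a pole at $0$, and $r_\pm(0)^2=1$.
\end{proof}

\begin{lemma}\label{lem:primes}
There is an infinite set $\K$ of odd primes such that, for $k\in\K$,
\begin{equation}\label{Ubound}
\|U(j/k)\|\le k^N\qquad\text{for }1\le j\le k-1 .
\end{equation}
For $k\in\K$, problem \eqref{strip} has a unique solution $\phi=:G_kg$, and $\|\phi\|_{H^2}+|\lambda|\le k^N\|g\|_{L^2}$.
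\end{lemma}

\begin{proof}
The family $U$ has finitely many poles in $[0,1]$. Let $k\ne k'$ be primes in $[K,2K]$, and let $0<j<k$ and $0<j'<k'$. Then $|j/k-j'/k'|\ge1/(4K^2)$. So each pole is at distance less than $1/(8K^2)$ from a fraction $j/k$ for at most one of these primes. The number of primes in $[K,2K]$ tends to infinity with $K$. Hence there are infinitely many primes $k$ for which all the fractions $j/k$ are at distance at least $1/(8k^2)$ from all the poles. This gives \eqref{Ubound}.

On $E_j$, $j\ge1$, we have
\begin{equation}\label{BS}
(-\Delta-V_k)^{-1}=G_0+G_0V_k^{1/2}\big(I-V_k^{1/2}G_0V_k^{1/2}\big)^{-1}V_k^{1/2}G_0 ,
\end{equation}
and the inverse on the right is unitarily equivalent to $U(j/k)$. On $E_0$, which contains $\zeta$, we rescale to a problem independent of $k$. It is uniquely solvable by Lemma \ref{lem:W}(iv), because $-\Delta-V$ is a self-adjoint Fredholm operator in $S$ and $\int_S\chi(y)W_y^2>0$. The $H^2$ bound follows from the equation.
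\end{proof}

From now on $k\in\K$ is large. We call a quantity \emph{negligible} if it is $O(e^{-\delta\sqrt k})$.

Next we identify the limit of $G_k$. Let $D$ be $S$ or a domain with a flat channel. Let $\mathcal H(D)$ be the space of the functions $\phi\in H^1(D\setminus\Sigma)$ which vanish on $\partial D$ and whose two traces on $\Sigma$ satisfy
\[
\phi(\cdot,0^+)+\phi(\cdot,0^-)=0\ \text{ if }\rho_+=-1,\qquad \phi(\cdot,0^+)-\phi(\cdot,0^-)=0\ \text{ if }\rho_-=-1 .
\]
The Dirichlet form is coercive on $\mathcal H(D)$. We define $\G_Dg\in\mathcal H(D)$ by
\[
\int_{D\setminus\Sigma}\nabla(\G_Dg)\cdot\nabla v=\int_Dgv\qquad\text{for all }v\in\mathcal H(D).
\]
If $D=S$ and $g$ has parity $\pm$ in $y$, then $\G_Sg$ has the same parity. It satisfies a Neumann condition on $\Sigma$ if $\rho_\pm=1$, and a Dirichlet condition if $\rho_\pm=-1$.

\begin{lemma}\label{lem:limit}
For every $c>0$ there is $C>0$ such that, if $g\in L^2(S)$ vanishes in $R_c$, then
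\[
\|G_kg-\G_Sg\|_{L^2(S\setminus R_c)}\le Ck^{-1/2}\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By orthogonality we may assume that $\|g\|_{L^2}=1$, that $g\in E_j$, and that $g$ has parity $\pm$ in $y$. For a single mode $\sin(nx)g_0(y)$ of $g$, $n\geq1$, put $\alpha:=\frac1n\int_c^\infty e^{-ny}g_0\,dy$. Then
\begin{align}
G_0[\sin(nx)g_0]&=\tfrac\alpha2(e^{ny}\pm e^{-ny})\sin(nx)&&\text{for }|y|\le c,\label{free}\\
(\G_S-G_0)[\sin(nx)g_0]&=\tfrac\alpha2(\rho_\pm\mp1)e^{-ny}\sin(nx)&&\text{for }y>0.\label{lim}
\end{align}
In particular the modes with $n\ge\sqrt k$ give a negligible contribution to \eqref{lim}, and also to \eqref{free} in $R_{c/2}$. Recall also that $V_k$ is negligible outside $R_{c/2}$.

\emph{Case $j=0$ or $j\ge\sqrt k$.} All the modes have $n\ge\sqrt k$, so $\G_Sg-G_0g$, $V_kG_0g$ and $\int\zeta G_0g$ are negligible. After subtracting a negligible multiple of $w_y$, the function $G_0g$ solves \eqref{strip} with datum $g-V_kG_0g$. By Lemma \ref{lem:primes}, $G_kg-G_0g$ is negligible.

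\emph{Case $1\le j<\sqrt k$.} Only the mode $n=j$ is below $k$; let $\alpha$ be its coefficient. The function $V_k^{1/2}e^{j|y|}$ is negligible in $L^2(S\setminus R_{c/2})$. Hence, by \eqref{free}, the map \eqref{bloch} takes $V_k^{1/2}G_0g$ to $\alpha k\kappa_\pm$, up to a negligible error. By \eqref{BS} and \eqref{Ubound}, it takes $G_kg-G_0g$ to
\[
\alpha\,G(\xi)V^{1/2}U(\xi)\kappa_\pm,\qquad\xi=j/k,
\]
again up to a negligible error. We evaluate this function at heights above $kc$. The modes $l\ne0$ and the sources at heights $|y'|>kc/2$ are negligible. In the mode $l=0$ we may therefore replace $e^{-\xi|y-y'|}$ by $e^{-\xi y}e^{\xi y'}$. Since $U(\xi)\kappa_\pm$ has parity $\pm$, in the original variables we obtain
\[
G_kg-G_0g=\frac{\alpha\,t_\pm(\xi)}{2\pi\xi}e^{-jy}\sin(jx)=\frac\alpha2\big(r_\pm(\xi)\mp1\big)e^{-jy}\sin(jx)\qquad\text{for }y\ge c,
\]
up to a negligible error. The claim follows from \eqref{lim}, since $|r_\pm(\xi)-\rho_\pm|\le C\xi\le Ck^{-1/2}$ by Lemma \ref{lem:mero}.
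\end{proof}

\subsection{The problem in $\Omega$}
From here to the end of Section \ref{sec:nonlinear}, $\Omega$ has a flat channel of height $h$. We set
\[
\ell:=\frac h{10},\qquad J:=\{0\}\times\{4\ell<|y|<5\ell\},\qquad\mathcal A:=[0,\pi]\times\{6\ell<|y|<7\ell\},
\]
and $L_k:=-\Delta-V_k1_{R_h}$. We consider the problem
\begin{equation}\label{lin}
L_k\phi=g+\lambda\zeta\ \text{ in }\Omega,\qquad\phi=b\ \text{ on }\partial\Omega,\qquad\int\phi\zeta=0 .
\end{equation}
Given $b\in C_c^\infty(J)$, let $\tilde b$ be a smooth extension to $\overline\Omega$, supported in $[0,1]\times\{4\ell<|y|<5\ell\}$, and put
\[
\Phi[b]:=\tilde b+\G_\Omega(\Delta\tilde b).
\]
This function is harmonic in $\Omega\setminus\Sigma$ and has boundary values $b$.

\begin{proposition}\label{prop:linear}
For large $k\in\K$, $g\in L^4(\Omega)$ and $b\in C^2(\partial\Omega)$, problem \eqref{lin} has a unique solution, and
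\[
\|\phi\|_{W^{2,4}(\Omega)}+|\lambda|\le k^N\big(\|g\|_{L^4}+\|b\|_{C^2}\big).
\]
Moreover, if $\Phi_k[b]$ denotes the solution with $g=0$ and a fixed $b\in C_c^\infty(J)$, then $\Phi_k[b]\to\Phi[b]$ in $C^2_{loc}(\mathcal A)$.
\end{proposition}

\begin{proof}
\emph{STEP 1. Let $\phi_k$ solve \eqref{lin} with $b=0$ and with data $g_k$ which vanish in $R_\ell$ and converge to $g$ in $L^2$. We show that $\phi_k\to\G_\Omega g$ in $H^1(\Omega\setminus R_c)$ for every $c\in(0,\ell]$.}

Let $\eta(y)$ be a cutoff in the channel, equal to $1$ for $|y|\le2\ell$ and to $0$ for $|y|\ge3\ell$. Then
\begin{equation}\label{cut}
\eta\phi_k=G_k\hat g_k,\qquad \hat g_k:=\eta g_k-2\eta'\partial_y\phi_k-\eta''\phi_k .
\end{equation}
The function $\hat g_k$ vanishes in $R_\ell$. Put $d_k:=\|\phi_k\|_{L^2(\Omega\setminus R_\ell)}$. Local elliptic estimates give $\|\hat g_k\|_{L^2}\le C(\|g_k\|_{L^2}+d_k)$.

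Assume first that $d_k$ is bounded. By Lemma \ref{lem:limit}, $\phi_k$ is bounded in $L^2(\Omega\setminus R_c)$ for every $c>0$. Since $V_k\to0$ there, it is also bounded in $H^2(\Omega\setminus R_c)$ for every $c$. Along a subsequence, $\phi_k\to\phi$ in each $H^1(\Omega\setminus R_c)$ and $\hat g_k\to\hat g$ in $L^2$. The limit solves $-\Delta\phi=g$ in $\Omega\setminus\Sigma$ and vanishes on $\partial\Omega$. Moreover $\eta\phi=\G_S\hat g$, by \eqref{cut} and Lemma \ref{lem:limit}. So $\phi\in\mathcal H(\Omega)$, the interface conditions hold, and $\phi=\G_\Omega g$.

If $d_k\to\infty$ along a subsequence, the same argument gives $\phi_k/d_k\to\G_\Omega0=0$ in $L^2(\Omega\setminus R_\ell)$, which is absurd.

\emph{STEP 2. Conclusion.} By STEP 1 and an argument by contradiction, for large $k$ we have $\|\phi\|_{L^2(\Omega\setminus R_\ell)}\le C\|g\|_{L^2}$ whenever $b=0$ and $g=0$ in $R_\ell$. Then \eqref{cut} and Lemma \ref{lem:primes} give
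\[
\|\phi\|_{H^2(\Omega)}+|\lambda|\le k^N\|g\|_{L^2}.
\]
In particular the solution is unique, and existence follows because \eqref{lin} is a Fredholm problem of index zero. A general $g$ is reduced to this case by subtracting $\eta G_k(g1_{R_\ell})$ from $\phi$. A general $b$ is treated by subtracting an extension. Elliptic regularity gives the bound in $W^{2,4}$.

Finally, STEP 1 applies to $\Phi_k[b]-\tilde b$, whose datum is $\Delta\tilde b+V_k\tilde b$. Hence $\Phi_k[b]\to\Phi[b]$ in $L^2(\mathcal A)$. In $\mathcal A$ the difference vanishes on the walls, and its Laplacian $-V_k\Phi_k[b]$ is negligible in a H\"older norm. Schauder estimates conclude the proof.
\end{proof}

\section{The far field}\label{sec:far}

Let $y_0:=6\ell$ and $\Gamma:=(0,\pi)\times\{y_0,-y_0\}$. We denote by $\mathcal F$ the closure of $\{\Phi[b]:b\in C_c^\infty(J)\}$ in $C^2_{loc}(\mathcal A)$.

Let $\mu$ be a distribution on $\Gamma$, given on $\{y=\pm y_0\}$ by a series $\sum\mu_n^\pm\sin(nx)$ whose coefficients grow at most polynomially. We denote by $H[\mu]$ its harmonic extension to $\Omega^{out}:=\Omega\setminus\overline{R_{y_0}}$ which vanishes on $\partial\Omega$. More precisely, let
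\[
H_0[\mu]:=\sum_n\mu_n^\pm\sin(nx)\,e^{-n(|y|-y_0)}\qquad\text{for }\pm y>y_0,
\]
and let $\eta_1(y)$ be a cutoff in the channel, equal to $1$ for $|y|\le7\ell$ and to $0$ for $|y|\ge8\ell$. Then $H[\mu]:=\eta_1H_0[\mu]+v$, where $v\in H^1_0(\Omega^{out})$ solves $-\Delta v=\Delta(\eta_1H_0[\mu])$. By odd reflection across $\Gamma$ and the walls, $v$ is smooth up to $\Gamma$, and
\begin{equation}\label{rem}
H[\mu]-H_0[\mu]=O\big((|y|-y_0)\sin x\big)\qquad\text{near }\Gamma .
\end{equation}

\begin{lemma}\label{lem:runge}
$H[\mu]\in\mathcal F$ for every such $\mu$.
\end{lemma}

\begin{proof}
In $\mathcal A$ we have $\Phi[b]=H[\Phi[b]|_\Gamma]$. The map $\mu\mapsto H[\mu]\in C^2_{loc}(\mathcal A)$ is continuous for each norm $(\sum n^{-2s}|\mu_n^\pm|^2)^{1/2}$. It is therefore enough to show that the traces $\Phi[b]|_\Gamma$ are dense in $L^2(\Gamma)$.

Let $\mu\in L^2(\Gamma)$ be orthogonal to all of them. Let $v\in\mathcal H(\Omega)$ satisfy $\int\nabla v\cdot\nabla\varphi=\int_\Gamma\mu\varphi$ for all $\varphi\in\mathcal H(\Omega)$. Taking $\varphi=\Phi[b]-\tilde b$, and using $\int\nabla\Phi[b]\cdot\nabla v=0$, we find
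\[
0=\int_\Gamma\mu\,\Phi[b]=-\int\nabla v\cdot\nabla\tilde b=-\int_Jb\,\partial_\nu v .
\]
So $v=\partial_\nu v=0$ on both components of $J$. By unique continuation $v=0$ in both halves of $R_{y_0}\setminus\Sigma$, and hence on $\Gamma$. Then $\int|\nabla v|^2=\int_\Gamma\mu v=0$, and $\mu=0$.
\end{proof}

For a function $F$ on $\mathcal A$ we write
\[
F^\pm(x,y):=\pm F(x,\pm y),\qquad y>0 .
\]
Thus $F^+,F^-<0$ means that $F$ is negative above the chain and positive below it. This is the case near $\Gamma$ for the function $F_0:=H[\mu]\in\mathcal F$ with data $\mp\sin x$ on $\{y=\pm y_0\}$. Indeed, by \eqref{rem},
\begin{equation}\label{F0}
F_0^\pm(x,y)=-\big(1+O(y-y_0)\big)\sin x .
\end{equation}
The function $F_0$ is all we need for $m=2$. For $m\geq3$ we insert a small region of the opposite sign on each side.

\begin{lemma}\label{lem:profile}
For small $\eps>0$ set $x_1:=\frac\pi2-\eps$, $x_2:=\frac\pi2+\eps$ and $y_1:=y_0+\eps$. Let $\Lambda$ be the union of the upper side and the two vertical sides of $[\frac\pi2-2\eps,\frac\pi2+2\eps]\times[y_1,y_1+2\eps]$. There is $F\in\mathcal F$ such that:
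\begin{itemize}
\item[(i)] $F^\pm(\cdot,y_1)$ has simple zeros at $0,x_1,x_2,\pi$, is positive in $(x_1,x_2)$, and is negative in $(0,x_1)\cup(x_2,\pi)$.
\item[(ii)] $\partial_yF^\pm(x_i,y_1)=0$ for $i=1,2$.
\item[(iii)] $F^\pm<0$ on $\Lambda$.
\end{itemize}
Moreover, the map which assigns to $\widetilde F\in\mathcal F$ the values of $\widetilde F$ and $\partial_y\widetilde F$ at the four points $(x_i,\pm y_1)$ is onto $\R^8$.
\end{lemma}

\begin{proof}
We use the variables $X=(x-\frac\pi2)/\eps$ and $Y=(|y|-y_0)/\eps$. We apply Lemma \ref{lem:runge} to the Dirac mass at $(\frac\pi2,\pm y_0)$ and to its derivatives. For each real polynomial $q$ of degree at most $8$ with $q(0)=0$, we obtain a function $P^\pm[q]\in\mathcal F$, linear in $q$, whose singular part at that point is $\im q(\frac1{X+iY})$. By \eqref{rem} it has the following properties as $\eps\to0$, uniformly for bounded $q$.
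\begin{itemize}
\item In $C^1_{loc}(\{Y>0\})$, it converges to $\im q(\frac1{X+iY})$ on the side $\pm y>0$, and to $0$ on the other side.
\item On both lines $\{|y|=y_1\}$ it satisfies $|P^\pm[q]|\le C\sin x/(1+X^2)$.
\end{itemize}
The two points $\frac1{\pm1+i}$ are not real and are not conjugate to each other. By Hermite interpolation, the values of $q$ and $q'$ at these points can be prescribed arbitrarily. So for small $\eps$ the values of $P^+[q_+]-P^-[q_-]$ and of its $Y$-derivative at the four points define a linear map of $(q_+,q_-)$ onto $\R^8$, with a right inverse bounded uniformly in $\eps$. This proves the last assertion.

Let $F:=F_0+P^+[q_+]-P^-[q_-]$. For $q_\pm(z)=-2z$, both functions $F^\pm$ converge in $C^1_{loc}(\{Y>0\})$ to
\[
\mathsf F(X,Y):=-1+\frac{2Y}{X^2+Y^2}.
\]
This function is negative outside the disc $X^2+(Y-1)^2\le1$. It satisfies $\mathsf F(X,1)=\frac{1-X^2}{1+X^2}$ and $\partial_Y\mathsf F(\pm1,1)=0$. Hence a correction of $q_\pm$ of size $o(1)$ makes $F$ and $\partial_yF$ vanish at the four points. Then (ii) and (iii) hold, and (i) holds for $X$ in any fixed bounded set. For $|X|$ larger than a fixed constant, \eqref{F0} and the bound on $P^\pm$ give $F^\pm(x,y_1)\le-\frac12\sin x$.
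\end{proof}

We fix such an $\eps$, small enough that $y_1+2\eps<7\ell$ and $F_0^\pm(x,y_1)\le-\frac12\sin x$. The centers of the positive bumps of $w$ in the channel are the points $(s_j,0)$, where
\[
s_j:=\frac1k\Big(\frac\pi2+2\pi j\Big),\qquad0\le j\le\frac{k-1}2 .
\]
The centers of the negative bumps are $(s_j+\frac\pi k,0)$, for $0\le j\le\frac{k-3}2$.

If $m=2$ we set $I^\pm:=\emptyset$. If $m\ge3$ we choose indices $i_1,i_3$, depending on $k$, with $s_{i_1}\to x_1$ and $s_{i_3}\to x_2$, and we set
\begin{equation}\label{intervals}
i_2:=i_1+m-3,\qquad I^+:=(s_{i_1},s_{i_3}),\qquad I^-:=(s_{i_2},s_{i_3}).
\end{equation}
In both cases $Z^\pm:=\{0,\pi\}\cup\partial I^\pm$.

\begin{proposition}\label{prop:far}
Let $m\ge2$. There are $c>0$ and data $b_k$, bounded in a fixed finite-dimensional subspace of $C_c^\infty(J)$, such that $\Phi_k:=\Phi_k[b_k]$ has the following properties for large $k\in\K$.
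\begin{itemize}
\item[(a)] If $x\in(0,\pi)$, $\dist(x,Z^\pm)\ge\frac\pi{4k}$ and $y_1-k^{-2/3}\le y\le y_1$, then
\[
\Phi_k^\pm(x,y)\ge\frac ck\ \text{ for }x\in I^\pm,\qquad\Phi_k^\pm(x,y)\le-\frac ck\ \text{ for }x\notin I^\pm .
\]
\item[(b)] If $m\ge3$, then $\Phi_k^\pm\le-c$ on $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal A_0:=[0,\pi]\times\{y_0+\frac\eps2\le|y|\le y_0+3\eps\}$. For $m=2$ we take $b_k=b$, with $\Phi[b]$ close to $F_0$ in $C^2(\mathcal A_0)$.

For $m\ge3$, Lemma \ref{lem:profile} provides an $8$-dimensional space $\mathcal B\subset C_c^\infty(J)$ on which the values of $\Phi[\cdot]$ and $\partial_y\Phi[\cdot]$ at $(x_i,\pm y_1)$ define an isomorphism onto $\R^8$. Having fixed $\mathcal B$, we choose $b$ with $\Phi[b]$ very close to $F$ in $C^2(\mathcal A_0)$. By Proposition \ref{prop:linear}, for large $k$ we can add to $b$ a small element of $\mathcal B$ so that $\Phi_k^\pm$ and $\partial_y\Phi_k^\pm$ vanish on $\partial I^\pm\times\{y_1\}$. The function $\Phi_k$ is then as close to $F$ in $C^2(\mathcal A_0)$ as we wish, and (b) follows.

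In both cases $\Phi_k$ vanishes on the walls in $\mathcal A_0$. So $\Phi_k^\pm(\cdot,y_1)$ and $\partial_y\Phi_k^\pm(\cdot,y_1)$ vanish on $Z^\pm$. Since the zeros of the approximated function are simple, $\Phi_k^\pm(x,y_1)$ has the sign stated in (a) and modulus at least $c\dist(x,Z^\pm)$. Finally, for $|y-y_1|\le k^{-2/3}$, Taylor's formula gives
\[
|\Phi_k^\pm(x,y)-\Phi_k^\pm(x,y_1)|\le Ck^{-2/3}\dist(x,Z^\pm)+Ck^{-4/3}.
\]
This proves (a).
\end{proof}

\section{The nonlinear problem in $\Omega_\psi$}\label{sec:nonlinear}

\subsection{The perturbed domain and the reduction}
We fix $m\ge2$ and take $b_k,\Phi_k$ from Proposition \ref{prop:far}. Recall that $6\ell<y_1<7\ell$. Let $\beta\in C_c^\infty(\R)$ be even, positive for $\ell<|y|<2\ell$, and zero elsewhere. We define
\begin{gather}
A:=k^{\gamma+2}e^{-ky_1},\qquad\tau_k:=e^{-k\ell},\notag\\
\psi:=\psi_1+\psi_2,\qquad\psi_1(y):=-\frac ka\,e^{-k(y_1-|y|)}\,b_k(y),\qquad\psi_2(y):=e^{-ky_1}\beta(y),\label{psi}
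\end{gather}
with $a$ as in Lemma \ref{lem:W}. The term $\psi_1$ will generate the far field $A\Phi_k$, while $\psi_2$ will hold the chain in place. Every derivative of $\psi$ is $O(k^Ne^{-k\ell})$, with $N$ depending on the order.

Let $\theta(x)$ be a cutoff equal to $1$ near $0$ and to $0$ for $x\ge1$. Let $T:\overline\Omega\to\overline{\Omega_\psi}$ be the diffeomorphism given by $T(x,y)=(x+\theta(x)\psi(y),y)$ in $\overline{R_h}$, and by the identity elsewhere. Let $\eta_2(y)$ be a cutoff equal to $1$ for $|y|\le8\ell$ and to $0$ for $|y|\ge9\ell$. For $|\tau|\le\tau_k$ we put
\[
w_\tau(x,y):=\eta_2(y)\,w(x,y-\tau)\quad\text{in }T(\overline{R_h}),\qquad w_\tau:=0\quad\text{in the rest of }\overline{\Omega_\psi}.
\]

\begin{lemma}\label{lem:reduction}
For large $k\in\K$ and $|\tau|\le\tau_k$, the problem
\begin{equation}\label{proj}
-\Delta u=f(u)+\lambda\zeta\ \text{ in }\Omega_\psi,\qquad u=0\ \text{ on }\partial\Omega_\psi,\qquad\int(u-w_\tau)\zeta=0
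\end{equation}
has a solution $(u_\tau,\lambda_\tau)$ which depends continuously on $\tau$, with
\begin{equation}\label{expansion}
u_\tau=w_\tau+\phi_\tau\circ T^{-1},\qquad\|\phi_\tau-A\Phi_k\|_{W^{2,4}(\Omega)}\le Ae^{-\delta k}.
\end{equation}
The linearization of \eqref{proj} in $(u,\lambda)$ at this solution has trivial kernel.
\end{lemma}

\begin{proof}
The map $T$ is the identity on $\supp\zeta$. Hence $u=w_\tau+\phi\circ T^{-1}$ solves \eqref{proj} if and only if $\phi$ solves \eqref{lin} with $b=-w_\tau\circ T$ and $g=\mathcal N(\phi)$, where
\begin{align*}
\mathcal N(\phi):={}&\big(\Delta w_\tau+f(w_\tau)\big)\circ T+\big[\Delta(\phi\circ T^{-1})\circ T-\Delta\phi\big]\\
&+\big[f(w_\tau\circ T+\phi)-f(w_\tau\circ T)-V_k1_{R_h}\phi\big].
\end{align*}
The first term is supported in $\{8\ell\le|y|\le9\ell\}$, so it is $O(k^Ne^{-8k\ell})=O(Ae^{-\delta k})$. If $\|\phi\|_{W^{2,4}}\le e^{-k\ell}$, then
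\[
\|w_\tau\circ T+\phi-w1_{R_h}\|_{L^\infty}\le k^Ne^{-k\ell}.
\]
Since $f'$ is locally H\"older continuous and homogeneous, on this ball $\mathcal N$ has Lipschitz constant $O(e^{-\delta k})$ as a map from $W^{2,4}$ to $L^4$.

The boundary datum vanishes except on the left wall, where
\[
b(y)=-w(\psi(y),y-\tau)=-\psi(y)\int_0^1w_x(t\psi(y),y-\tau)\,dt .
\]
By Lemma \ref{lem:W}(iii), the integral equals $ak^{\gamma+1}e^{-k|y|}(1+O(e^{-\delta k}))$ in $C^2(\{\ell\le|y|\le5\ell\})$. By \eqref{psi}, the contribution of $\psi_1$ to $b$ is then $Ab_k+O(Ae^{-\delta k})$, and that of $\psi_2$ is $O(k^Ne^{-k(y_1+\ell)})$. Hence
\[
\|b-Ab_k\|_{C^2(\partial\Omega)}\le Ae^{-\delta k}.
\]
The solution operator of \eqref{lin} has norm at most $k^N$, by Proposition \ref{prop:linear}. So the contraction principle applies in the above ball. It gives a solution, continuous in $\tau$, with $\|\phi_\tau\|_{W^{2,4}}\le k^NA$. Then $\|\mathcal N(\phi_\tau)\|_{L^4}\le Ae^{-\delta k}$, and \eqref{expansion} follows. The same Lipschitz bound shows that the linearization is injective.
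\end{proof}

\subsection{The sign of the multiplier}

\begin{lemma}\label{lem:sign}
For large $k\in\K$ we have $\lambda_{\tau_k}<0<\lambda_{-\tau_k}$.
\end{lemma}

\begin{proof}
We multiply \eqref{proj} by $\partial_yu_\tau$ and integrate by parts. If $\nu=(\nu_1,\nu_2)$ is the outer normal, we obtain
\begin{equation}\label{poho}
\lambda_\tau\int\zeta\,\partial_yu_\tau=-\frac12\,\mathcal I(\tau),\qquad\mathcal I(\tau):=\int_{\partial\Omega_\psi}|\nabla u_\tau|^2\nu_2\,ds .
\end{equation}
The integral on the left is $\int_S\chi(ky)w_y^2+o(1)$, which is positive.

We now estimate $\mathcal I$, using \eqref{expansion} and $\|\phi_\tau\|_{C^1}\le k^NA$. On the right wall $\nu_2=0$, and on the left wall $\nu_2\,ds=\psi'(y)\,dy$. Outside the channel $u_\tau=\phi_\tau$, and the contribution is $O(k^Ne^{-2ky_1})$. On $\supp\psi_1$ we have
\[
|\nabla u_\tau|\le k^Ne^{-k|y|},\qquad|\psi_1'|\le k^Ne^{-k(y_1-|y|)},
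\]
so the contribution is $O(k^Ne^{-k(y_1+4\ell)})$. On $\supp\psi_2$ we have $|\nabla u_\tau|^2=\omega(y-\tau)+O(k^Ne^{-ky_1})$, where $\omega(y):=w_x(0,y)^2$. Since $y_1>4\ell$, it follows that
\begin{equation}\label{force}
\mathcal I(\tau)=e^{-ky_1}\Big[\int_\R\omega(y-\tau)\beta'(y)\,dy+O(k^Ne^{-4k\ell})\Big].
\end{equation}
The functions $\omega$ and $\beta$ are even, so
\[
\int_\R\omega(y-\tau)\beta'(y)\,dy=\int_\R\big(\omega'(y)-\omega'(y-\tau)\big)\beta(y)\,dy .
\]
By Lemma \ref{lem:W}(iii), $\omega''(y)\ge e^{-2k|y|}$ for $|y|\ge\ell/2$ and large $k$. Hence the last integral has the sign of $\tau$. Keeping only the range $\ell<|y|<\frac54\ell$, we see that for $\tau=\pm\tau_k$ its modulus is at least $c\,\tau_ke^{-5k\ell/2}=c\,e^{-7k\ell/2}$. This dominates the error in \eqref{force}, and \eqref{poho} gives the claim.
\end{proof}

\subsection{The number of nodal domains}
We extend all functions by zero outside their domain, and we denote by $\lambda_1$ the first Dirichlet eigenvalue.

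\begin{lemma}\label{lem:count}
For every large $k\in\K$ there is $\sigma_k\in(0,\frac1k)$ with the following property. Let $v$ solve \eqref{P} in a domain $D\in\mathcal D$ with $\lambda_1(D)\ge\frac12\lambda_1(\Omega)$. If $\|v-u_\tau\|_{L^\infty(\R^2)}\le\sigma_k$ for some $|\tau|\le\tau_k$, then $n(v)=m$.
\end{lemma}

\begin{proof}
\emph{STEP 1. Every nodal domain of $v$ contains the center of a bump.}

Let $D'$ be a nodal domain. Testing the equation with $v1_{D'}$, we find a point of $D'$ where $|v|\ge c_0:=(\frac12\lambda_1(\Omega))^{1/(p-1)}$. Since $\|v-w1_{R_h}\|_{L^\infty}=o(1)$ as $k\to\infty$, this point lies in $R_h$, and $|w|\ge c_0/2$ there. By Lemma \ref{lem:W}(ii), it can be joined to the center of its bump by a path on which $|w|\ge c_0/2$. On this path $v$ has the sign of $w$, so the center belongs to $D'$.

\emph{STEP 2. The sign of $v$ on some segments.}

We call \emph{positive abscissas} the numbers $s_j\pm\frac\pi{4k}$, and \emph{negative abscissas} the numbers $s_j+\frac\pi k$. They are all at distance at least $\frac\pi{4k}$ from $Z^\pm$. For $x\in[\frac\pi{4k},\pi-\frac\pi{4k}]$ and $|y|\le7\ell$, \eqref{expansion} gives
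\[
u_\tau=w_\tau+A\Phi_k+O(Ae^{-\delta k}),\qquad|w_\tau|\le Ck^\gamma e^{-k|y|},\qquad|\Phi_k|\le k^N.
\]
At a positive or negative abscissa, $w_\tau$ has the corresponding sign and $|w_\tau|\ge ck^\gamma e^{-k|y|}$. Hence $w_\tau$ dominates there for $|y|\le y_1-k^{-2/3}$, because $e^{k^{1/3}}\gg k^N$. On the other hand, $|w_\tau|\le CA/k^2$ for $|y|\ge y_1$. Together with Proposition \ref{prop:far}, this gives the following facts for $u_\tau$. They concern a compact set and hold with a margin independent of $\tau$, so they also hold for $v$ if $\sigma_k$ is small.
\begin{itemize}
\item[(S1)] $v>0$ on each segment $[s_j-\frac\pi{4k},s_j+\frac\pi{4k}]\times\{0\}$.
\item[(S2)] On $\{y=y_1\}$, at distance at least $\frac\pi{4k}$ from $Z^+$, we have $v>0$ over $I^+$ and $v<0$ elsewhere. On $\{y=-y_1\}$, at distance at least $\frac\pi{4k}$ from $Z^-$, we have $v<0$ over $I^-$ and $v>0$ elsewhere.
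\item[(S3)] If $x$ is a positive (negative) abscissa and $v$ is positive (negative) at one of the points $(x,\pm y_1)$, then $v$ has that sign on the whole segment from $(x,0)$ to that point.
\item[(S4)] If $m\ge3$, then $v<0$ on $\Lambda$, and $v>0$ on the mirror image $\Lambda'$ of $\Lambda$ across $\{y=0\}$.
\end{itemize}

\emph{STEP 3. The count.}

Let $m=2$. Then all the negative centers are connected in $\{v<0\}$ through the line $\{y=y_1\}$, and all the positive centers are connected in $\{v>0\}$ through $\{y=-y_1\}$. By STEP 1, $n(v)=2$.

Let $m\ge3$, and recall \eqref{intervals}. Each of the two lines in (S2) carries a left, a middle and a right segment of constant sign. The positive centers with $j\le i_2$ are joined to the lower left segment. Those with $i_1\le j\le i_3$ are joined to the upper middle segment, and those with $j\ge i_3$ to the lower right segment. These three groups overlap, so there is exactly one positive nodal domain.

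The negative centers $(s_j+\frac\pi k,0)$ are of three kinds.
\begin{itemize}
\item If $j<i_1$ or $j\ge i_3$, the center is joined to the upper left or the upper right segment. These two segments are connected by $\Lambda$. So all these centers lie in one nodal domain.
\item If $i_1\le j<i_2$, then $v>0$ on the boundary of the rectangle $[s_j+\frac\pi{4k},s_{j+1}-\frac\pi{4k}]\times[-y_1,y_1]$, which contains no other center. So each of these $m-3$ centers has its own nodal domain.
\item If $i_2\le j<i_3$, the center is joined to the lower middle segment, so all these centers lie in one nodal domain. They are separated from the other negative centers by a closed polygon in $\{v>0\}$. This polygon runs along the upper middle segment, descends to $\{y=0\}$ at the abscissas $s_{i_2}+\frac\pi{4k}$ and $s_{i_3}-\frac\pi{4k}$, and crosses the two segments (S1). It then descends to $\{y=-y_1\}$ at $s_{i_2}-\frac\pi{4k}$ and $s_{i_3}+\frac\pi{4k}$, and closes up through the lower outer segments and $\Lambda'$.
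\end{itemize}
By STEP 1, $n(v)=1+1+(m-3)+1=m$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:step}}
We fix $k\in\K$ so large that Lemmas \ref{lem:reduction}--\ref{lem:count} apply, that $\psi$ is as small as required, and that
\[
\|u_\tau\|_{L^\infty}=k^\gamma\|W\|_{L^\infty}+o(1)>M+1\qquad\text{for }|\tau|\le\tau_k .
\]
Let $D_0$ be a disc containing $\overline{\Omega_\psi}$. For $D\in\mathcal D$ near $\Omega_\psi$, let $K_D:C(\overline{D_0})\to C(\overline{D_0})$ be the Dirichlet Green's operator of $D$, followed by extension by zero. It is compact.

Moreover, $K_D\to K_{\Omega_\psi}$ in operator norm as $D\to\Omega_\psi$ in $\mathcal D$. Indeed, $K_Dg-K_{\Omega_\psi}g$ is harmonic in $D\cap\Omega_\psi$. Outside this set it is bounded by $\|g\|_{L^\infty}(K_D1+K_{\Omega_\psi}1)$, and there the last factor tends to zero uniformly, by the uniform exterior cone condition.

Consider the system
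\[
u-K_D\big(f(u)+\lambda\zeta\big)=0,\qquad\int(u-w_\tau)\zeta=0,\qquad(u,\lambda)\in C(\overline{D_0})\times\R .
\]
For $D=\Omega_\psi$ it has the compact arc of solutions $(u_\tau,\lambda_\tau)$, $|\tau|\le\tau_k$. Along this arc the derivative in $(u,\lambda)$ is Fredholm of index zero, and it is injective by Lemma \ref{lem:reduction}. By the implicit function theorem, for $D$ close to $\Omega_\psi$ there is a continuous arc of solutions $(u_{\tau,D},\lambda_{\tau,D})$ uniformly close to $(u_\tau,\lambda_\tau)$.

By Lemma \ref{lem:sign}, $\lambda_{\tau,D}$ vanishes for some $\tau$. The corresponding function $u_{\tau,D}$ solves \eqref{P} in $D$, its norm exceeds $M$, and it has exactly $m$ nodal domains by Lemma \ref{lem:count}. \qed

\section{Smooth domains and generic domains}\label{sec:proofs}

We first observe that an orthogonal chord can be turned into a flat channel. Near an end of the chord the boundary is a graph $x=g(y)$, with $g(0)=g'(0)=0$. We replace $g$ by $(1-\chi(y/r))g(y)$. As $r\to0$ this change tends to zero in $C^1$, and it makes the boundary straight near that end. We do the same at the other end and, if necessary, we smooth the rest of the boundary. After a rigid motion and a dilation, the new domain has a flat channel. These transformations preserve \eqref{P}, through the scaling $u\mapsto t^\gamma u(t\,\cdot)$. We have thus proved:
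\begin{equation}\label{flatten}
\parbox{0.8\textwidth}{every $\Omega\in\mathcal D$ with an orthogonal chord is a $C^1$-limit of smooth domains which, up to a similarity, have a flat channel.}
\end{equation}

\subsection{The proof of Theorem \ref{thm:smooth}}
By the above construction, which is not needed when the ends are already straight, we may assume that $\Omega_0$ has a flat channel of height $h_0$. We take $h_0$ as small as we wish. Let $(p_n,m_n,M_n)_{n\ge0}$ be an enumeration of $P\times\{2,3,\dots\}\times\mathbb N$, and let $\epsilon>0$.

Suppose that $\Omega_n$ has been constructed and has a flat channel of height $h_n$. We apply Theorem \ref{thm:step} with $(p_n,m_n,M_n)$. We obtain a function $\psi^{(n)}$, a domain $\Omega_{n+1}:=(\Omega_n)_{\psi^{(n)}}$, and a number $\epsilon_n>0$ such that the conclusion of that theorem persists under every further displacement of the left wall with $C^1$ norm at most $\epsilon_n$. We can require that
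\[
\|\psi^{(n)}\|_{C^{n+1}}\le2^{-n-1}\min\{\epsilon,\epsilon_0,\dots,\epsilon_{n-1}\},
\]
and that $\psi^{(n)}$ be smaller than $2^{-n-1}\epsilon$ in any prescribed $C^r$ norm. Since $\psi^{(n)}$ vanishes near $y=0$, the domain $\Omega_{n+1}$ again has a flat channel, and the iteration continues.

The series $\psi:=\sum_n\psi^{(n)}$ converges in $C^\infty$, so $\Omega:=(\Omega_0)_\psi$ is smooth and as close to $\Omega_0$ as we wish. For every $n$ we have $\|\sum_{j>n}\psi^{(j)}\|_{C^1}\le\epsilon_n$. Hence problem \eqref{P} in $\Omega$, with exponent $p_n$, has a solution with $m_n$ nodal domains and norm larger than $M_n$. This gives \eqref{main}. \qed

\subsection{The proof of Theorem \ref{thm:generic}}
For $p\in P$, $m\ge2$ and $M\in\mathbb N$, let $\mathcal O_{p,m,M}$ be the interior of the set of domains in $\mathcal U$ for which \eqref{P} has a solution with $n(u)=m$ and $\|u\|_{L^\infty}>M$. By \eqref{flatten} and Theorem \ref{thm:step}, $\mathcal O_{p,m,M}$ is dense in $\mathcal U$. By Baire's theorem, the countable intersection of these open sets is dense. Every domain in it has the required property. \qed

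\subsection{The proof of Lemma \ref{lem:U}}
Being multiply connected is an open condition in $\mathcal D$. In such a domain, take a shortest segment among those which join two different components of the complement. Its interior lies in the domain, since otherwise there would be a shorter one, and by minimality it is orthogonal to the boundary at both ends.

Now let $\Omega$ be convex, and let $\Omega_n\to\Omega$ in $\mathcal D$. A segment which realizes the diameter of $\Omega_n$ is orthogonal to $\partial\Omega_n$ at both ends. Along a subsequence, these segments converge to a diameter of $\Omega$. By convexity its interior lies in $\Omega$, and it is transversal to $\partial\Omega$ at the ends. By the $C^1$ convergence, the interiors of the approximating segments lie in $\Omega_n$ for large $n$. Hence every domain close to $\Omega$ has an orthogonal chord. \qed

\end{document}
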